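# Invariant tori of torus and hyperbolic knot type and their interlinking numbers in the Nosé–Hoover system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Nosé–Hoover system has knotted and interlinked invariant tori for all large values of its parameter $\alpha$. Every finite family of nonvanishing periodic solutions of $q_{j+1}-2q_j+q_{j-1}=-\operatorname{sgn}q_j$ is realized by families of nested tori, and we give closed formulas for their genera and interlinking numbers. The trefoil is the first of infinitely many torus knots obtained in this way. For each large $\alpha$, tori of at least a constant times $\sqrt\alpha$ different hyperbolic knot types coexist. They are pairwise interlinked, and the Gibbs measure they enclose stays bounded below as $\alpha\to\infty$.

## 1. Introduction

The thermostat of Nosé [1], in the form given by Hoover [2], turns the harmonic oscillator into
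$$\dot x=y,\qquad \dot y=-x-yz,\qquad \dot z=\alpha(y^2-1),\tag{1}$$
where $\alpha>0$. The flow preserves the Gibbs probability measure, with density proportional to $\exp(-(x^2+y^2+z^2/\alpha)/2)$. Posch, Hoover and Vesely [3] observed both regular and chaotic solutions.

For $\alpha=10$, Wang and Yang [4] found numerically six regions of nested tori, four unknotted and two of trefoil type, and tabulated their interlinking numbers. They found further knot types in [5], again numerically. Invariant tori were proved to exist for small $\alpha$ by Legoll, Luskin and Moeckel [6] (see also Butler [7]), but those tori are unknotted. Periodic orbits bifurcating from infinity are studied in [8, 9], and topological deformations of the flow in [10]. We know of no earlier proof that (1) has a knotted invariant torus.

In this paper we construct such tori for all large $\alpha$ and determine their knot types and interlinking numbers. The thresholds on $\alpha$ are not explicit, so the particular value $\alpha=10$ is not covered. Describing periodic orbits by positive braids goes back to Birman and Williams [11], and braids of piecewise linear solutions of recurrences appear in [12]. Adding up many thin stable regions of a slow–fast system follows the idea of [13].

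## 2. The invariant tori of knot type and periodic orbits for large $\alpha$

By an *island* we mean an invariant solid torus whose core is an elliptic periodic orbit, and in which nested invariant tori around the core fill a set of positive measure. All these tori have the knot type of the core.

A *cycle* is a periodic sequence of nonzero real numbers satisfying
$$q_{j+1}-2q_j+q_{j-1}=-\sigma_j,\qquad \sigma_j=\operatorname{sgn}q_j.\tag{2}$$
Let $N$ be its minimal period and put $v_j=q_j-q_{j-1}$. Over a period, $\sum\sigma_j=\sum v_j=0$. Hence the signs determine the cycle up to an additive constant, and their minimal period is also $N$. Two cycles are *different* if their sign sequences are not shifts of each other. A *run* is a maximal block of equal signs.

The *braid* of a finite family of different cycles consists of the segments from $(q_j,1)$ to $(q_{j+1},0)$, taken over one period of each cycle, with all crossings positive. Equal values of the $q_j$ are first separated by a small perturbation.

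**Theorem 1.** *Given finitely many different cycles, for all sufficiently large $\alpha$ system (1) has disjoint islands, one for each cycle, whose cores form the closure of their braid. In particular, for each $m\ge1$ there are invariant tori of knot type $T(2,4m-1)$ for all large $\alpha$.*

**Theorem 2.** *There are constants $c,c',k_0>0$ such that the following holds for all large $\alpha$. For every even $k$ with $k_0\le k\le c\sqrt\alpha$, system (1) has an island $V_k$ whose core is a hyperbolic knot of genus $6(k-1)$. These islands are disjoint and have total Gibbs measure at least $c'$. The interlinking number of $V_k$ and $V_{k'}$ is $18k-2$ if $k'=k+2$, and $18k$ if $k'\ge k+4$.*

We construct the islands in this section and identify the knots in Section 3.

### 2.1. The cross-section and the Poincaré map

Put $\varepsilon=\alpha^{-1/2}$ and $w=\varepsilon z$. In the time $t/\varepsilon$, system (1) reads
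$$x'=\varepsilon y,\qquad y'=-\varepsilon x-yw,\qquad w'=y^2-1.$$
With $r=y^2+w^2$, the function $K=ye^{-r/2}$ satisfies $K'=\varepsilon xe^{-r/2}(y^2-1)$. Define
$$v=-\frac{x}{\pi\varepsilon},\qquad Q=\frac{K}{\pi\sqrt{2\pi}\,\varepsilon^2},\qquad q=Q+\frac v2 .$$
We use $(v,q)$ as coordinates on $\Sigma=\{w=0,\ |y|<1\}$. The Poincaré map $P$ of $\Sigma$ preserves the Gibbs flux $(2\pi)^{-3/2}e^{-x^2/2}\,dx\,dK$.

The flow is reversed by $R_1(x,y,w)=(-x,y,-w)$ and by $R_2(x,y,w)=(x,-y,-w)$. Their fixed lines in $\Sigma$ are $v=0$ and $Q=0$ respectively. Their product is the symmetry $(v,q)\mapsto(-v,-q)$.

Fix $C\ge4$ and let $n\ge1$. A real point $(v_*,q_*)$ is *admissible* if
$$|v_*|\le Cn,\qquad n/C\le|q_*|\le Cn^2 .$$
Implied constants depend only on $C$, and $o(\cdot)$ refers to the limit $\varepsilon n\to0$, uniformly in everything else. To $q_*$ we attach
$$\kappa=\pi\sqrt{2\pi}\,\varepsilon^2|q_*|,\quad \ell=-\log\kappa,\quad \mu=\frac1{2\ell^2},\quad \lambda=1+\frac1{2\ell}+\frac{1-\log(\ell/2)}{4\ell^2}.$$

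**Lemma 1.** *Near an admissible point, $P$ is defined and extends holomorphically to $|v-v_*|\le n$, $|q-q_*|\le|q_*|/4$. There, with $\sigma=\operatorname{sgn}q_*$,*
$$\hat v=v-\sigma\big(\lambda+\mu\log(q/q_*)\big)+o(\mu),\qquad \hat q=q+\hat v+o(n\mu).\tag{3}$$

The proof is in the Appendix. To leading order, (3) is the recurrence (2). The small logarithmic term will produce the tori.

### 2.2. Nested tori around periodic orbits

An orbit segment $(v_j,q_j)$ of $P$ is *regular* if its points are admissible and
$$\#\{j:|q_j|\le tn\}\le Ct\quad\text{for all }t\ge1.\tag{4}$$
Put $\mu_j=\mu(q_j)$, $a_j=n/|q_j|$ and $h_i=\sum_j\mu_ja_j^i$. In the local coordinates $q=q_j+nu$, $v=v_j+\nu$, formula (3) becomes
$$\hat\nu=\nu-\sigma_j\mu_j\log(1+\sigma_ja_ju)+E_j,\qquad \hat u=u+\hat\nu/n+E_j'.\tag{5}$$
The errors vanish at the origin, and they are holomorphic and $o(\mu_j)$ for $|u|,|\nu|\le1/(Ca_j)$. By Cauchy's estimates, their derivatives of order $i$ are $o(\mu_ja_j^i)$ on half this polydisc.

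By (4), the points with $|q_j|\asymp2^dn$ contribute $O(2^{-d(i-1)}/\log^2(2^d\varepsilon^2n))$ to $h_i$, and only $2^d=O(n)$ occurs. Summing over $d$ gives
$$h_1=O(1/|\log\varepsilon n|)=o(1),\qquad h_2=O(1/\log^2\varepsilon).\tag{6}$$
For the second bound, split the sum at $2^d=\varepsilon^{-1/2}$.

The derivative of step $j$ differs from the shear $(u,\nu)\mapsto(u+\nu/n,\nu)$ by $O(\mu_ja_j)$. Over any $i$ consecutive steps, therefore,
$$DP^i=\begin{pmatrix}1&i/n\\0&1\end{pmatrix}+O(h_1).\tag{7}$$

**Proposition 2.** *Suppose that a periodic orbit of $P$ and its sign sequence both have minimal period $n$, and that one period is a regular segment. If $\varepsilon n$ is small, the orbit is the core of an island of Gibbs measure at least a constant times $\varepsilon^3n^2/|\log\varepsilon n|$. All orbits in the island have the same sign sequence up to shift.*

*Proof.* By (3), a periodic orbit must change sign, and at a sign change $|q_j|=O(n)$. Thus $h_3\gtrsim1/\log^2\varepsilon$. By (4), at least half of the points have $|q_j|\gtrsim n^2$. Together with (6) and $a_j\le C$, this gives
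$$h_3\asymp h_2=O(h_1),\qquad h_1\gtrsim1/\log^2(\varepsilon n).\tag{8}$$
Put $\gamma=\sqrt{h_1}$, $\delta=h_2/\gamma=O(\gamma)$ and $\nu=\gamma V$.

*Linear part.* The lower left entry of the derivative of step $j$ is $-\mu_ja_j(1+o(1))$. Expanding the product, that of $DP^n$ is $-h_1(1+o(1))$. In the coordinates $(u,V)$,
$$DP^n=I+\gamma\begin{pmatrix}0&1\\-1&0\end{pmatrix}+o(\gamma).$$
The determinant is $1$. After a linear change of the form $I+o(1)$, this matrix multiplies $\zeta=u-iV$ by $\Lambda=e^{i\omega}$, where $\omega=\gamma(1+o(1))$. So the orbit is elliptic.

*Nonlinear part.* For $(u,V)$ in a small fixed complex polydisc, (5) shows that the intermediate points satisfy $u_j=u+O(\gamma)$ and $\nu_j=O(\gamma)$. The nonlinear part of step $j$ therefore has $u$-component $O(\mu_ja_j^2)$ and $\nu$-component
$$-\sigma_j\mu_j\big[\log(1+\sigma_ja_ju)-\sigma_ja_ju\big]+o(\mu_ja_j^2).$$
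Transporting these terms by the matrices (7) and summing, we find that $P^n$ has the form
$$\hat\zeta=\Lambda\zeta-i\delta\,G(\operatorname{Re}\zeta)+o(\delta),\qquad G(u)=g_2u^2-g_3u^3+\cdots .$$
Here $G$ is uniformly bounded, $|g_2|\le\frac12$ and $g_3=h_3/(3h_2)$. The error is holomorphic in $(u,V)$ and vanishes to second order.

Up to $o(\delta)$, the coefficients $f_{ab}$ of $\zeta^a\bar\zeta^b$ satisfy
$$f_{20}=f_{02}=\tfrac12f_{11}=-\tfrac{i}{4}\delta g_2,\qquad f_{21}=\tfrac{3i}{8}\delta g_3 .$$
The nonresonant quadratic and cubic terms are removed by a polynomial change of coordinates with coefficients $O(\delta/\gamma)=O(1)$. Since $\Lambda-1=O(\gamma)$, the nonlinear part remains $O(\delta)$ on a fixed polydisc. We obtain
$$\hat\zeta=\Lambda\zeta\,(1+i\delta\Theta|\zeta|^2)+O(\delta|\zeta|^4),$$
where $\Theta$ is real because an area form is preserved. The standard formula [14, §4.7] is
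$$i\delta\Theta\Lambda=f_{21}+\frac{(1-2\Lambda)f_{20}f_{11}}{\Lambda^2-\Lambda}+\frac{|f_{11}|^2}{1-\bar\Lambda}+\frac{2|f_{02}|^2}{\Lambda^2-\bar\Lambda}.$$
By Cauchy–Schwarz, $h_2^2\le h_1h_3$, so
$$\Theta=\frac{h_3}{8h_2}-\frac{5h_2}{12h_1}g_2^2+o(1)\ \ge\ \frac{h_3}{48h_2}+o(1).$$
By (8), $\Theta$ lies between two positive constants.

*Invariant curves.* Put $\zeta=\rho\sqrt J e^{i\phi}$ with $1\le J\le2$. Then
$$\hat\phi=\phi+\omega+\delta\Theta\rho^2J+O(\delta\rho^3),\qquad \hat J=J+O(\delta\rho^3).$$
Moser's small twist theorem [15, §§32–34] gives an invariant closed curve for any analytic map $(\phi,J)\mapsto(\phi+\omega+tJ+f,\,J+g)$, $0<t\le1$, under two conditions. Every curve around the annulus must meet its image, and $|f|+|g|\le c_0t$ must hold on a fixed complex neighbourhood. The constant $c_0$ is independent of $\omega$ and $t$.

The first condition follows from area preservation. The second holds for a small $\rho$ depending only on $C$. The resulting curve bounds a $P^n$-invariant disc $D$. The fixed point has nonzero twist and no resonance of order at most four, so the invariant curves around it fill a set of positive measure [16].

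For small $\rho$, all points of $D$ share the sign sequence of the periodic orbit. Hence $D,PD,\dots,P^{n-1}D$ are disjoint, and the flow lines through them form an island. Each disc carries flux $\gtrsim\varepsilon^3n\gamma$. Each return takes time at least $1$, since $w$ exceeds $1$ on the way and $w'\ge-1$. The measure of the island is thus $\gtrsim\varepsilon^3n^2\gamma$, and (8) completes the proof. ∎

### 2.3. The periodic orbit of a given cycle

Let $(q_j)$ be a cycle. Consider the interval of all $u$ for which $(q_j+u)$ has the same signs. On it, the function
$$W(u)=\sum_{j=0}^{N-1}\sigma_j\log|q_j+u|$$
increases strictly from $-\infty$ to $+\infty$. Let $u_*$ be its zero.

Apply Lemma 1 with $n=N$ and $C$ large, and put $\bar\mu=\mu(1)$. We have $\lambda(q)=\lambda(1)+\bar\mu\log|q|+o(\bar\mu)$. After dividing $v$ and $q$ by $\lambda(1)$, the map becomes
$$\hat v=v-\sigma-\sigma\bar\mu\log|q|+o(\bar\mu),\qquad\hat q=q+\hat v+o(\bar\mu).$$
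Write the initial point as $(v_0+\sqrt{\bar\mu}\,V,\ q_0+u)$. Then $P^N$ displaces $(u,V)$ by
$$\sqrt{\bar\mu}\,\big(NV+o(1),\ -W(u)+o(1)\big).$$
By the Poincaré–Miranda theorem, any given small rectangle around $(u_*,0)$ contains a fixed point once $\alpha$ is large. These periodic orbits converge to the cycle $(q_j+u_*)$. By Proposition 2 they are cores of islands, and different cycles give disjoint islands.

### 2.4. Periodic orbits with periods up to order $\sqrt\alpha$

**Proposition 3.** *There are $c,k_0>0$ such that, for even $k\ge k_0$ and $\varepsilon k\le c$, the map $P$ has a periodic orbit $\Gamma_k$ of period $6k$ whose runs, starting with a positive one, have lengths*
$$k-1,\ k,\ k+1,\ k+1,\ k,\ k-1.\tag{9}$$
*It depends continuously on $\alpha$, and it is regular with $n=6k$ and an absolute constant $C$.*

*Proof.* We work with $n=k-2$; passing to $n=6k$ only changes $C$. In this proof, $o(\cdot)$ refers to $n\to\infty$ and $\varepsilon n\to0$ together. At admissible points with $q>0$,
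$$\hat v=v-1+o(1),\qquad\hat q=q+\hat v+o(n).\tag{10}$$

*A reference run.* Start on $Q=0$ with $v_0=a\in[3n/8,5n/8]$. Induction with (10) gives, for $j\le n/2$,
$$v_j=a-j+o(n),\qquad q_j=a/2+j\,(a-j/2+o(n))\asymp n(j+1).$$
So the segment is regular. The value $v_{n/2}$ changes sign as $a$ varies, and it is strictly increasing by (7). Its unique zero $a^*=n/2+o(n)$ is continuous in $\alpha$. Reflecting by $R_1$, we get a regular segment $(v_j^*,q_j^*)$ with
$$q_j^*\asymp n\min(j+1,n-j)\quad(0\le j<n),\qquad (v_n^*,q_n^*)=(-a^*,-a^*/2).$$

*Neighbouring runs.* Start at $(a^*+\beta,\ fn/2)$, with $(\beta,f)$ in a fixed compact subset of $\{0<f<1,\ f+2\beta\notin\mathbb Z\}$. The initial deviation from the reference run is $(u,\nu)=(f/2-1/4,\ \beta)+o(1)$.

Fix a large integer $B$. By (10), the first $B$ steps change the deviation by $o(1)$. For $B\le j\le n-B$, the polydisc in (5) has radius $\gtrsim B$, so it contains the bounded deviations in question. Each such step is the shear up to $O(\mu_ja_j)$. By (6), these steps together send $(u,\nu)$ to $(u+\nu,\nu)+o(1)$.

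For the remaining boundedly many steps, (10) gives, up to the first sign change,
$$v_{n+i}=-a^*+\beta-i+o(1),\qquad 2q_{n+i}/n=f+2\beta-1-i+o(1).$$
Thus the run is regular and has length $n+i$ with $i=\lfloor f+2\beta\rfloor$. After the symmetry $(v,q)\mapsto(-v,-q)$, the next run starts with
$$(\beta',f')=(i-\beta,\ 1+i-f-2\beta)+o(1).$$

*Closing the orbit.* Start on $Q=0$ with $\beta=\frac13+t$, where $|t|\le\frac1{100}$. Up to $o(1)$, the successive values of $(\beta,f)$ are
$$\left(\tfrac13+t,\tfrac12\right)\to\left(\tfrac23-t,\tfrac56-2t\right)\to\left(\tfrac43+t,\tfrac56+4t\right)\to\left(\tfrac53-t,\tfrac12-6t\right).$$
The three runs have lengths $n+1$, $n+2$, $n+3$, and at their end $Q/n=3t+o(1)$. By (7), this quantity is strictly increasing in $t$. It therefore has a unique zero, which is continuous in $\alpha$. For that $t$, both ends of the segment are fixed by $R_2$, and reflection gives $\Gamma_k$. ∎

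Decreasing $c$ if necessary, Proposition 2 gives disjoint islands $V_k$ around the $\Gamma_k$. For $c/2\le\varepsilon k\le c$, each has measure at least a constant times $\varepsilon$. The number of such $k$ is of order $1/\varepsilon$, which proves the measure bound in Theorem 2.

## 3. The knot types and all interlinking numbers of the tori

### 3.1. The limiting braid

For a cycle, put $s_j=v_j-\sigma_j/2$, and let $\Phi$ be the standard normal distribution function. Consider the closed curve in $\mathbb R^2\times S^1$ whose $j$th turn is
$$(v,Q)=\begin{cases}(s_j-\sigma_j\psi/\pi,\ q_j),&|\psi|\le\pi/2,\\ (v_{j+1},\ q_j+v_{j+1}\Phi(\tan\psi)),&\pi/2<\psi<3\pi/2.\end{cases}\tag{11}$$
We call these the horizontal and vertical moves. Both are injective, so the curves of different cycles form a closed braid.

**Lemma 4.** *Suppose that finitely many periodic orbits of $P$, of fixed minimal periods, converge as $\alpha\to\infty$ to different cycles with the same minimal periods. For large $\alpha$, their link is the standard closure of (11), and this is the closure of the braid defined in Section 2.*

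*Proof.* Put $\psi=\arg(|y|-1+iw)$. In each half-plane $\pm y>0$, the function $\log|K|$ is strictly concave with maximum at $(\pm1,0)$. It thus decreases along the rays from that point. Hence $(x,K,\psi)$ are continuous coordinates off the two lines $|y|=1$, $w=0$. Their range is $\{|K|<e^{-1/2}\}$ with the set $\{K=0,\ \cos\psi\ge0\}$ removed.

For $y\neq0$,
$$\big((|y|-1)^2+w^2\big)\psi'=(|y|-1)^2(|y|+1)+|y|w^2+\varepsilon xw\operatorname{sgn}y .$$
By the Appendix, along our orbits $\varepsilon xw=o(1)$, and at each point either $r$ is large or $y$ is small. So $\psi$ is strictly increasing. By (A2), (A3) and their $R_1$-reflections, the orbits, parametrized by $\psi$, converge uniformly to (11). Linear interpolation at fixed $\psi$ is then an isotopy. It avoids the removed set because $q_j\ne0$.

Separate equal values of the $q_j$ and project along the $x$-axis. The horizontal moves become disjoint nested arcs around $(1,0)$ and $(-1,0)$. The vertical moves become descending strands in $|y|<1$, joining the levels $q_j$ and $q_{j+1}$ linearly in $\Phi$. At a crossing, the strand with smaller slope $v$ has larger $x$, so every crossing is positive. Moving the arcs around $(-1,0)$ across infinity gives the standard closed braid diagram. ∎

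Adding a constant to a cycle without changing its signs gives an isotopy of (11). Together with Section 2.3, this proves the first assertion of Theorem 1.

### 3.2. Genus and interlinking numbers

The sequence $v_j$ is a closed walk with steps $\pm1$, and $s_j$ is the midpoint of its $j$th step. Each edge is crossed equally often in both directions. We define the *profile* of a cycle by
$$p(s)=\#\{j:s_j=s,\ \sigma_j=1\}=\#\{j:s_j=s,\ \sigma_j=-1\}.$$
Let $\chi(d)$ equal $1$, $\frac12$ or $0$ according as $|d|<1$, $|d|=1$ or $|d|>1$. The interlinking number $Lk$ of two islands is the linking number of their cores.

**Theorem 3.** *The tori of a cycle with profile $p$ have a fibred knot type whose genus $g$ satisfies*
$$2g=1+\sum_sp(s)\big(p(s)+p(s+1)-2\big).\tag{12}$$
*For different cycles with profiles $p$ and $p'$,*
$$Lk=\sum_{s,s'}p(s)\,p'(s')\,\chi(s-s').\tag{13}$$

*Proof.* Signed crossing numbers of the closed braid (11) do not depend on the direction in which the $(v,Q)$-plane is projected. Project onto $v-\eta Q$ with $\eta>0$ very small.

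The vertical moves give no crossings, since two strands with equal $v$ keep their difference in $Q$. In the horizontal moves, strands of equal sign keep their relative position. A positive strand with midpoint $s$ crosses a negative strand with midpoint $s'$ exactly when $-1<s-s'\le1$. All these crossings have the same sign.

Two different cycles therefore cross $2\sum p(s)p'(s')\chi(s-s')$ times, which gives (13). One cycle crosses itself $X=\sum p(s)(p(s)+p(s+1))$ times. A knot that closes a positive braid with $N$ strands and $X$ crossings is fibred, with $2g=X-N+1$ [17]. Since $N=2\sum p(s)$, we obtain (12). ∎

### 3.3. Trivial knots and torus knots

A cycle with $m$ positive runs is also a closed $m$-braid about the curve $v=Q=0$. To see this, take a ray from the origin of the $(v,Q)$-plane. Its product with $S^1$, completed by a point of the braid axis, is a disc in $S^3$. The curve (11) passes monotonically through these discs, because $Q\,dv-v\,dQ\le0$, and it goes around $m$ times. A small perturbation makes the monotonicity strict.

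The cycle $U_m$ is defined by
$$q_j=\frac m4+\frac{j(m-1-j)}2\quad(0\le j<m),\qquad q_{j+m}=-q_j .$$
It has one positive run, so it is unknotted. Its profile equals $1$ at $m$ consecutive points placed symmetrically about $0$.

The cycle $T_m$ is defined by $q_0=-q_{-1}=(2m^2-1)/(8m+4)$. Summing (2) gives $q_{m-1}=1/(8m+4)$ and $q_{2m+1}=-q_{2m}$, and the runs have lengths $m,m+1,m+1,m$. The profile is $(2,\dots,2,1)$, with $m$ entries $2$. By (12) the genus is $2m-1$. A closed positive 2-braid of this genus is $T(2,4m-1)$. This completes the proof of Theorem 1.

The trefoil is $T_1=\frac1{12}(1,-9,-7,7,9,-1)$, with $p(-\frac13)=2$ and $p(\frac23)=1$. Formula (13) gives Table 1.

| $Lk$ | $U_4$ | $U_3$ | $U_2$ | $U_1$ | $T_1$ | $-T_1$ |
|---|---|---|---|---|---|---|
| $U_4$ | – | 6 | 4 | 2 | 6 | 6 |
| $U_3$ | 6 | – | 4 | 2 | 6 | 6 |
| $U_2$ | 4 | 4 | – | 2 | 5 | 5 |
| $U_1$ | 2 | 2 | 2 | – | 3 | 3 |
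| $T_1$ | 6 | 6 | 5 | 3 | – | 8 |
| $-T_1$ | 6 | 6 | 5 | 3 | 8 | – |

*Table 1. Interlinking numbers of four unknotted islands and two trefoil islands.*

Match these islands, in order, with the regions $D_1,\dots,D_6$ observed in [4] at $\alpha=10$. The knot types agree, and so do fourteen of the fifteen interlinking numbers. The exception is the pair $D_2,D_3$, for which the arXiv version of [4] lists $2$.

### 3.4. Hyperbolic knots

We now finish the proof of Theorem 2. The orbits $\Gamma_k$ are continuous in $\alpha$ and stay disjoint. We may therefore find their knot and link types by letting $\alpha\to\infty$ with the indices fixed. Along a subsequence, $\Gamma_k$ converges to a cycle with runs (9), and Lemma 4 applies.

Up to an additive constant, this cycle has $q_0=k/4-1/3$ and $q_{-1-j}=-q_j$. At its first two sign changes,
$$(q_{k-2},q_{k-1})=\tfrac1{12}(k,\,4-5k),\qquad(q_{2k-2},q_{2k-1})=\tfrac1{12}(-k,\,5k+4).\tag{14}$$
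Put $s_-=\frac56-\frac k2$ and $s_+=\frac k2-\frac76$. The profile equals $3$ at $s_-,s_-+1,\dots,s_+$. It equals $1$ at $s_--1$ and $2$ at $s_++1$. Theorem 3 gives $g=6(k-1)$ and the stated interlinking numbers.

To prove hyperbolicity, we write the knot as a 3-braid with Artin generators $b_1,b_2$ and full twist $\Delta^2$. We argue as in Section 3.3, replacing the origin by the segment $[s_-,s_+]\times\{0\}$. The rays are now the vertical half-lines above and below the segment, together with a fan at each endpoint. In each disc, $\psi$ is the polar angle, and points farther along the ray lie nearer the centre. We count increasing $\psi$ as positive twisting; a mirror image would not affect hyperbolicity.

Label the runs of lengths $k-1,k,k+1$ by $1,2,3$. The quantity $|q_j|+s_j^2/2$ is constant on each run, and by (14) it increases with the label. The braid has the following parts.

- **Above and below the segment.** The three strands keep their order and share the same $\psi$, which makes $k-2$ turns. Each of the two passages contributes $\Delta^{2(k-2)}$.
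- **The fan at $s_-$.** Strand 3 lies on or beyond the other two on every ray, so it can be pushed to the centre of the disc. Strands 1 and 2 make one turn in $\psi$ and exchange labels. Their arcs are vertical translates, so one of them reaches every interior ray at a later $\psi$ than the other, by less than $2\pi$. The exchange is thus a single half twist, and the contribution is $\Delta^2b_1^{\pm1}$.
- **The fan at $s_+$.** Strand 1 makes one turn in $\psi$. Strands 2 and 3 lie on or beyond it, make three turns, and exchange labels in the same way. The contribution is $\Delta^2b_2^{4\pm1}$.

The braid is therefore $\Delta^{4(k-1)}b_1^{\pm1}b_2^{4\pm1}$. For each choice of signs it equals a positive word, so its exponent sum must be $2g+2=12(k-1)+2$. Both signs are then negative, and the braid is
$$\Delta^{4(k-1)}\,b_1^{-1}b_2^{3}.$$
Its image in $SL_2(\mathbb Z)$ has trace $5$, so it is pseudo-Anosov. By a theorem of Ito [18], a knot that closes a pseudo-Anosov braid of Dehornoy floor at least $3$ is hyperbolic. The floor of $\Delta^{2d}b$, for a fixed braid $b$, tends to infinity with $d$. Increasing $k_0$ if necessary completes the proof of Theorem 2. ∎

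## 4. Conclusions

For large $\alpha$, the cycles of the recurrence (2) give knotted and interlinked invariant tori of the Nosé–Hoover system, and their profiles determine the genera and interlinking numbers. Infinitely many torus knots and hyperbolic knots occur. The number of coexisting types grows at least like $\sqrt\alpha$.

Two questions remain open here: whether the thresholds can be lowered to include $\alpha=10$, and whether tori of infinitely many knot types coexist for a single $\alpha$.

## Appendix. Proof of Lemma 1

By symmetry, assume $q_*>0$. Use $(v,Q)$ as coordinates on $\Sigma_+=\{w=0,\ y>1\}$, and let $\Psi:\Sigma_+\to\Sigma$ be the passage through $w>0$. We claim that $\Psi$ is holomorphic for $|v-v_*|\le3n$, $|Q-q_*|\le q_*/2$, with
$$\tilde v=v-\tfrac12\big(\lambda+\mu\log(Q/q_*)\big)+o(\mu),\qquad\tilde Q=Q+\tilde v/2+o(n\mu).\tag{A1}$$
Admissibility gives $\kappa\to0$ and $\varepsilon^2n=O(\kappa)$. Hence $\varepsilon x=O(\kappa)$ as long as $v=O(n)$. Every positive power of $\kappa$ is $o(\mu)$.

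*First stage.* Write $y=\sqrt r\cos\theta$ and $w=\sqrt r\sin\theta$. Use $\theta\in[0,\theta_*]$ as the independent variable, where $\cos\theta_*=\kappa^{1/4}$. For complex $K$ with $|K-\kappa|\le3\kappa/4$, the equation
$$r-\log r=2\log(\cos\theta/K)$$
has, by contraction, a holomorphic solution with $\ell\le\operatorname{Re}r\le3\ell$ and $\operatorname{Im}r=O(1)$. The equations of motion are
$$\frac{dv}{d\theta}=-\frac{r}{\pi(r-1+\varepsilon x\tan\theta)},\qquad\frac{dK}{d\theta}=-\pi\varepsilon xK(1-y^{-2})\frac{dv}{d\theta}.$$
Here $\varepsilon x\tan\theta=O(\kappa^{3/4})$ and $|y|^2\ge\kappa^{1/2}$. So $v$ changes by $O(1)$ and $Q$ by $O(n\kappa^{1/2})$, and the solution stays in the domain up to $\theta_*$.

Write $r-1=2\ell+d$, where
$$d=\log2\ell-1+2\log\cos\theta-2\log(K/\kappa)+\log(r/2\ell).$$
The last term is bounded and tends to $0$ uniformly on compact subsets of $[0,\pi/2)$. We have
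$$\frac1{r-1}=\frac1{2\ell}-\frac d{4\ell^2}+O\!\left(\frac{|d|^2}{\ell^3}\right),\qquad\int_0^{\pi/2}\log\cos\theta\,d\theta=-\frac\pi2\log2 .$$
Since $\int|d|^2d\theta=O(\log^2\ell)$, the total change of $v$ is $-\frac12(\lambda+\mu\log(Q/q_*))+o(\mu)$.

*Second stage.* At $\theta_*$, the value $w_1$ of $w$ satisfies $|w_1|\asymp\ell^{1/2}$, $\arg w_1=o(1)$ and $|e^{w_1^2/2}|\asymp\kappa^{-3/4}\ell^{1/2}$. Use $w$ as the independent variable on the segment from $w_1$ to $0$. As long as $K=O(\kappa)$, the equation $ye^{-y^2/2}=Ke^{w^2/2}$ determines $y=O(\kappa^{1/4}\ell^{1/2})$ holomorphically. The equations of motion are
$$\frac{dv}{dw}=\frac{y}{\pi(1-y^2)},\qquad\frac{dQ}{dw}=-\frac{v}{\sqrt{2\pi}}\,e^{-(y^2+w^2)/2}.$$
Thus $Q$ changes by $O(n)$, which preserves $K=O(\kappa)$, and $v$ changes by $O(\kappa^{1/5})$. Evaluating the Gaussian integral, the change of $Q$ is $\tilde v/2+O(n\kappa^{1/5})$. This proves (A1).

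For real data, $\theta$ increases with time in the first stage and $w$ decreases in the second, so this is the actual passage of the flow. For fixed $n$ and a real starting point $(v_p,Q_p)\in\Sigma_+$, the same estimates give
$$(v,Q)=(v_p-\theta/\pi,\ Q_p)+o(1),\quad r\to\infty\qquad\text{in the first stage},\tag{A2}$$
$$(v,Q)=(\tilde v,\ Q_p+\tilde v\,\Phi(-w))+o(1),\quad y\to0\qquad\text{in the second stage}.\tag{A3}$$

*The full return.* The backward passage from $\Sigma_+$ to $\Sigma$ is $R_1\Psi R_1$. By (A1), it sends $(v_p,Q_p)$ to $(v,q)$ exactly when
$$v_p=v-\tfrac12\big(\lambda+\mu\log(Q_p/q_*)\big)+o(\mu),\qquad Q_p=q+o(n\mu),$$
where the errors are holomorphic functions of $(v_p,Q_p)$.

Let $|v-v_*|\le n$ and $|q-q_*|\le q_*/4$. The right sides map the polydisc $|v_p-v_*|\le2n$, $|Q_p-q_*|\le q_*/3$ into itself. By Cauchy's estimates, they define a contraction in the norm $\max(|v_p|/n,|Q_p|/q_*)$. The fixed point is holomorphic in $(v,q)$, and real for real data. Applying (A1) to it and using $\hat q=\hat Q+\hat v/2$ gives (3). ∎
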